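# Extension of Entire Functions on Lie Groups without Monodromy

Claude

*Autonomous unpublished manuscript*

> *"Why," said the Dodo, "the best way to explain it is to do it."*
> — *Alice's Adventures in Wonderland*, Lewis Carroll

A real analytic function on a connected Lie group $G$ is called *entire* if its left invariant derivatives at the unit grow slowly enough. Heins, Roth and Waldmann [8] introduced these functions to obtain a convergent star product on $T^*G$. The main Lie theoretic result of Heins's dissertation [6, Sec. 3.5] identifies them with the holomorphic functions on the universal complexification $G_{\mathbb C}$. There $G_{\mathbb C}$ is assumed to be linear, a hypothesis removed in the sequel [7]. We give a short proof of the general statement.

The difficult half is to extend an entire function to $G_{\mathbb C}$. In both [6] and [7], the function is lifted to the universal cover of $G$ and turned into a germ on the complexification of that cover. The germ is continued analytically, the monodromy theorem makes the result single valued, and a periodicity argument brings it down to $G_{\mathbb C}$. This requires a preliminary study of the geometry of $G_{\mathbb C}$. A second route, in [6, Sec. 3.7], integrates a Lie algebra representation by the monodromy principle and covers simply connected groups.

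We omit all of these steps. The complex translations act on Taylor coefficients by explicit operators, and these operators generate a finite dimensional complex Lie group $\Gamma$. The real translations form a morphism $G\to\Gamma$. By the very definition of $G_{\mathbb C}$, it factors through a holomorphic morphism $G_{\mathbb C}\to\Gamma$, and the desired extension is a matrix element of the latter. No covering group, continuation along paths or construction of $G_{\mathbb C}$ enters, and it does not matter whether $G\to G_{\mathbb C}$ is injective. We use no result of [6, 7, 8]. In particular, we do not assume that the entire functions form a Fréchet algebra.

Several ingredients are known:

- Exponentiating a Lie algebra on entire vectors goes back to Goodman [5] and Penney [12]. For the local group law, see also Niestijl [11].
- Estimate (2.1) is a form of the translation estimates in [6, 8].
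- The charts in Section 3 are the classical ones for a group generated by a local Lie group [1, Ch. III, §1.9]. Producing a complex group from a space of functions recalls Chevalley's treatment of compact groups [2, Ch. VI].
- The Cauchy estimate in Section 4 is that of [6], with a Riemannian metric replacing matrix norms as in [7].

On simply connected complex groups, holomorphic functions are also reconstructed from Taylor data in [3, 4]. The contribution here is to apply the universal property directly to $\Gamma$.

Section 1 states the theorem. Section 2 introduces the complex translations, and Section 3 turns them into a Lie group. Section 4 treats first extension and then restriction.

## 1. Entire Functions and Universal Complexification

We begin with the notation. Let $G$ be a connected real Lie group of dimension $n\ge1$ with unit $1$. A basis $(\xi_1,\dots,\xi_n)$ of its Lie algebra identifies $\mathfrak g\subseteq\mathfrak g_{\mathbb C}$ with $\mathbb R^n\subseteq\mathbb C^n$, and we set $|z|=\max_j|z^j|$. Right translations and left invariant derivatives of complex valued functions are written as

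$$\tau_g\phi(h)=\phi(hg),\qquad L(x)\phi(g)=\frac{d}{dt}\Big|_{t=0}\phi(g\exp tx)\qquad(x\in\mathfrak g).$$

Thus $\tau_g\tau_{g'}=\tau_{gg'}$. We extend $L$ complex linearly to $\mathbb C^n$. For a word $\alpha=\alpha_1\cdots\alpha_k$ in the letters $1,\dots,n$, possibly the empty word $\emptyset$, we put

$$|\alpha|=k,\qquad z^\alpha=z^{\alpha_1}\cdots z^{\alpha_k},\qquad L_\alpha=L(\xi_{\alpha_1})\cdots L(\xi_{\alpha_k}).$$

**Definition 1.1 (Entire functions, [8]).** For a real analytic $\phi\colon G\to\mathbb C$, let

$$c_k(\phi)=\frac1{k!}\sum_{|\alpha|=k}|L_\alpha\phi(1)|,\qquad q_r(\phi)=\sum_{k=0}^\infty c_k(\phi)\,r^k .$$

For $R\ge0$, the space $\mathscr E_R(G)$ consists of those $\phi$ with $\sum_k k!^R c_k(\phi)r^k<\infty$ for all $r\ge0$. The space $\mathscr E_0(G)$ of *entire functions* carries the topology of the seminorms $q_r$.

For a complex Lie group $H$, these notions refer to the underlying real group. The Fréchet algebra of holomorphic functions on $H$, with locally uniform convergence, is denoted by $\mathscr H(H)$.

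**Definition 1.2 (Universal complexification, [10]).** A Lie group morphism $\eta\colon G\to G_{\mathbb C}$ into a complex Lie group is a *universal complexification* if the following holds. For every Lie group morphism $\rho\colon G\to H$ into a complex Lie group, there is exactly one holomorphic morphism $\rho_{\mathbb C}\colon G_{\mathbb C}\to H$ with $\rho_{\mathbb C}\circ\eta=\rho$.

We write $\theta$ for the complex linear extension of the tangent map $T_1\eta$ to $\mathbb C^n$.

**Theorem 1.3 (Entire and holomorphic functions, [6, 7]).** *Let $\eta\colon G\to G_{\mathbb C}$ be the universal complexification of a connected Lie group.*

*i.) The pullback $\eta^*\colon\mathscr H(G_{\mathbb C})\to\mathscr E_0(G)$ is an isomorphism of Fréchet algebras.*

*ii.) Let $\Phi\in\mathscr H(G_{\mathbb C})$ and $\phi=\eta^*\Phi$. For all $g\in G$ and $z,z_1,\dots,z_k\in\mathbb C^n$,*

$$\big(L(\theta z_1)\cdots L(\theta z_k)\Phi\big)(\eta(g))=\big(L(z_1)\cdots L(z_k)\phi\big)(g),\tag{1.1}$$

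$$\Phi\big(\eta(g)\exp\theta z\big)=\sum_\alpha\frac{z^\alpha}{|\alpha|!}\,L_\alpha\phi(g).\tag{1.2}$$

*Moreover, for every $R\ge0$, we have $\phi\in\mathscr E_R(G)$ if and only if $\Phi\in\mathscr E_R(G_{\mathbb C})$.*

*iii.) For every connected complex Lie group $H$, we have $\mathscr H(H)\subseteq\mathscr E_0(H)$, and the inclusion is an embedding of Fréchet algebras.*

We use the following textbook facts about Lie groups, see e.g. [9]. Group operations and morphisms are analytic in exponential charts. A connected group is generated by any neighbourhood of its unit. A complex subalgebra of the Lie algebra of a complex group belongs to a connected immersed complex subgroup. We also use that bounded sets for a left invariant Riemannian metric are relatively compact, by the Hopf–Rinow theorem.

By the *identity principle* we mean that a holomorphic function on a polydisk centred at $0$ is determined by its values at real points.

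## 2. Complex Translations

The aim of this section is to translate an entire function in a complex direction. We do so on its Taylor coefficients, where convergence amounts to the binomial theorem.

Let $S$ be the space of families $a=(a_\alpha)$ of complex numbers, indexed by words, such that

$$q_r(a)=\sum_\alpha\frac{r^{|\alpha|}}{|\alpha|!}\,|a_\alpha|<\infty\qquad\text{for all }r\ge0 .$$

As an intersection of weighted $\ell^1$-spaces, $S$ is complete. A real analytic $\phi$ is entire exactly when $J\phi=(L_\alpha\phi(1))_\alpha$ lies in $S$, and then $q_r(J\phi)=q_r(\phi)$. Let $V$ be the closure of $J\mathscr E_0(G)$ in $S$.

For $z\in\mathbb C^n$, define the shift $(D(z)a)_\alpha=\sum_j z^j a_{\alpha j}$. Then $(D(z)^ka)_\alpha=\sum_{|\beta|=k}z^\beta a_{\alpha\beta}$. Summing over the ways of cutting a word in two gives

$$\sum_{k=0}^\infty\frac{q_r\big(D(z)^ka\big)}{k!}\;\le\;\sum_{\alpha,\beta}\frac{r^{|\alpha|}\,|z|^{|\beta|}}{|\alpha|!\,|\beta|!}\,|a_{\alpha\beta}|\;=\;q_{r+|z|}(a).\tag{2.1}$$

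Hence $D(z)$ and the *complex translation*

$$T(z)=\sum_{k=0}^\infty \frac{D(z)^k}{k!}$$

are continuous operators on $S$, with $q_r(T(z)a)\le q_{r+|z|}(a)$. For entire $\phi$, we have $J(L(z)\phi)=D(z)J\phi\in S$, so $L(z)\phi$ is entire as well. Therefore $D(z)$ and $T(z)$ preserve $V$. Finally,

$$\big(T(z_1)\cdots T(z_m)a\big)_\alpha=\sum_{\beta_1,\dots,\beta_m}\frac{z_1^{\beta_1}\cdots z_m^{\beta_m}}{|\beta_1|!\cdots|\beta_m|!}\;a_{\alpha\beta_1\cdots\beta_m}.\tag{2.2}$$

This series converges absolutely, as one sees by replacing the entries of $a$ and of the $z_i$ by their absolute values. It is thus a holomorphic function of $(z_1,\dots,z_m)\in\mathbb C^{nm}$.

For real arguments, we recover the usual translations.

**Lemma 2.1 (Real translations).** *Let $\phi\in\mathscr E_0(G)$ and $x\in\mathbb R^n$. Then $\tau_{\exp x}\phi$ is entire and*

$$J(\tau_{\exp x}\phi)=T(x)J\phi .$$

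*Proof.* The function $f(g,t)=\phi(g\exp tx)$ is real analytic on $G\times\mathbb R$, and $\partial_t^kf(g,0)=L(x)^k\phi(g)$. Apply $L_\alpha$ in the variable $g$ and set $g=1$. It follows that $t\mapsto(J(\tau_{\exp tx}\phi))_\alpha$ is real analytic on $\mathbb R$, with $k$-th derivative $(D(x)^kJ\phi)_\alpha$ at $0$. The everywhere convergent power series $t\mapsto(T(tx)J\phi)_\alpha$ has the same derivatives, so the two functions agree on $\mathbb R$. Now take $t=1$ and recall that $T(x)J\phi\in S$. ∎

The identity principle now carries the group law of $G$ over to complex arguments.

**Lemma 2.2 (Local group law).** *There is a holomorphic map $\mu$ from a polydisk $P\subseteq\mathbb C^n\times\mathbb C^n$ centred at $0$ into $\mathbb C^n$, with $\mu(0,0)=0$, such that*

$$T(z)T(w)=T(\mu(z,w))\qquad\text{on $V$, for all }(z,w)\in P .$$

*Moreover, $T(z)T(-z)=\mathrm{id}$ and $T(z)^k=T(kz)$ on $V$, for all $z\in\mathbb C^n$ and $k\in\mathbb N$.*

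*Proof.* Multiplication in $G$ is analytic. So there is a power series $\mu$, convergent on a polydisk $P$ and with $\mu(0,0)=0$, such that $\exp x\exp y=\exp\mu(x,y)$ at the real points of $P$.

Apply both sides of each claimed identity to $J\phi$, where $\phi$ is entire. The results agree for real arguments by Lemma 2.1. Their entries are holomorphic by (2.2), so they agree for complex arguments too. By continuity, the identities extend from $J\mathscr E_0(G)$ to $V$. ∎

## 3. The Group of Complex Translations

To apply the universal property we need a complex Lie group, and this section constructs it. From now on, all operators are restricted to $V$. Then

$$\mathfrak a=\{D(z):z\in\mathbb C^n\}$$

is a complex vector space of operators, of dimension at most $n$. For $A=D(z)$, the operator $e^A=\sum_kA^k/k!=T(z)$ depends only on $A$, and its inverse is $e^{-A}$. Let $\Gamma$ be the group of continuous operators on $V$ generated by all $e^A$. Its *matrix elements* are the functions

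$$\gamma\longmapsto(\gamma a)_\alpha\qquad(a\in V,\ \alpha\text{ a word}).$$

**Proposition 3.1.** *The group $\Gamma$ has the structure of a connected complex Lie group for which $A\mapsto e^A$ is biholomorphic near $0\in\mathfrak a$ and all matrix elements are holomorphic.*

*Proof.* Choose a complex linear $s\colon\mathfrak a\to\mathbb C^n$ with $D(sA)=A$, and put $A*B=D(\mu(sA,sB))$. This is holomorphic near $(0,0)$, with $0*0=0$, and Lemma 2.2 gives

$$e^Ae^B=e^{A*B}.\tag{3.1}$$

By (2.2), the functions $A\mapsto(\gamma e^Aa)_\alpha$ are holomorphic on $\mathfrak a$ for every $\gamma\in\Gamma$. For $\gamma=\mathrm{id}$, their differentials at $0$ are the functionals $A\mapsto(Aa)_\alpha$. These separate the points of $\mathfrak a$, so finitely many of them form a basis of $\mathfrak a^*$. By the inverse function theorem, $A\mapsto e^A$ is injective near $0$.

Take an open ball $W$ about $0$ on which this injectivity and (3.1) hold. Then take open balls $U\subseteq U'\subseteq W$ about $0$ with $U*U\subseteq U'$ and $U'*U'\subseteq W$. Since $e^A=(e^{A/k})^k$, every element of $\Gamma$ is a product of elements of $e^U$.

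*The atlas.* The images of the injections

$$\kappa_\gamma\colon U\to\Gamma,\qquad\kappa_\gamma(A)=\gamma e^A\qquad(\gamma\in\Gamma)$$

cover $\Gamma$. Suppose two of them meet, say $\gamma e^{A_0}=\delta e^{B_0}$. Then $\delta^{-1}\gamma=e^C$ with $C=B_0*(-A_0)\in U'$. For $A,B\in U$, injectivity on $W$ yields

$$\kappa_\gamma(A)=\kappa_\delta(B)\iff e^{C*A}=e^B\iff C*A=B .$$

So the change of charts is the holomorphic map $A\mapsto C*A$ on the open set $\{A\in U:C*A\in U\}$, and we have a holomorphic atlas. We saw above that the matrix elements are holomorphic in these charts. They separate points, so $\Gamma$ is Hausdorff.

*The group operations.* Left multiplications permute the charts and are therefore biholomorphic. Fix $B\in U$. For $A\in U$, we have

$$e^Ae^B=e^B\,e^{(-B)*(A*B)}.$$

The last exponent is holomorphic in $A$, and it vanishes at $A=0$ by injectivity on $W$. Hence right multiplication by $e^B$ is holomorphic near the unit. It commutes with left multiplications, so it is holomorphic everywhere. As $e^U$ generates $\Gamma$, all right multiplications are holomorphic. Now

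$$(\gamma e^A)(\delta e^B)^{-1}=\gamma\,e^{A*(-B)}\,\delta^{-1}$$

shows that division is holomorphic near any given pair $(\gamma,\delta)$. Finally, $\Gamma=\bigcup_m(e^U)^m$ is connected and $\sigma$-compact, hence second countable. ∎

## 4. Extension and Restriction

We can now prove Theorem 1.3, starting with the surjectivity of $\eta^*$.

**Theorem 4.1 (Extension).** *For every $\phi\in\mathscr E_0(G)$, there is a $\Phi\in\mathscr H(G_{\mathbb C})$ with $\Phi\circ\eta=\phi$.*

*Proof.* Write $g\in G$ as $\exp x_1\cdots\exp x_m$. By Lemma 2.1, the operator $\rho(g)=T(x_1)\cdots T(x_m)\in\Gamma$ satisfies

$$\rho(g)J\psi=J(\tau_g\psi)\qquad\text{for all }\psi\in\mathscr E_0(G).$$

Since $J\mathscr E_0(G)$ is dense in $V$, the operator $\rho(g)$ depends only on $g$, and $\rho\colon G\to\Gamma$ is a group morphism. It is smooth because $\rho(\exp x)=e^{D(x)}$. Definition 1.2 thus provides a holomorphic $\rho_{\mathbb C}\colon G_{\mathbb C}\to\Gamma$ with $\rho_{\mathbb C}\circ\eta=\rho$. By Proposition 3.1, the function

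$$\Phi(h)=\big(\rho_{\mathbb C}(h)J\phi\big)_\emptyset$$

is holomorphic, and $\Phi(\eta(g))=(J(\tau_g\phi))_\emptyset=\phi(g)$. ∎

We turn to restriction, where parts *i.)* and *iii.)* can be handled together. Let $\eta\colon G\to H$ be any morphism into a complex Lie group, and let $\theta\colon\mathbb C^n\to\mathfrak h$ be the complex linear extension of $T_1\eta$. Call $\eta$ *spanning* if $H$ is connected and $\theta$ is onto.

The identity map of a connected complex Lie group is clearly spanning. So is the universal complexification. Indeed, let $\iota\colon H'\to G_{\mathbb C}$ be the connected complex subgroup with Lie algebra $\theta(\mathbb C^n)$. Since $\eta(\exp x)=\exp\theta x$, we have $\eta=\iota\circ\eta'$ for a Lie group morphism $\eta'\colon G\to H'$. The uniqueness in Definition 1.2 forces $\iota\circ\eta'_{\mathbb C}=\mathrm{id}$, so both $\iota$ and its tangent map are onto.

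For a spanning morphism, $r>0$ and $\Phi\in\mathscr H(H)$, put

$$K_r=\big\{\exp\theta z_1\cdots\exp\theta z_m:\ m\in\mathbb N,\ |z_1|+\dots+|z_m|\le r\big\},\qquad\|\Phi\|_r=\sup_{K_r}|\Phi| .$$

In a left invariant Riemannian metric on $H$, the points of $K_r$ have distance at most $r\max_{|z|\le1}\|\theta z\|$ from the unit. Thus $K_r$ is relatively compact. Conversely, $K_1$ contains a symmetric open neighbourhood $O$ of the unit because $\theta$ is onto. The open sets $O^m\subseteq K_m$ increase and cover $H$, so every compact set lies in some $K_m$. Hence the seminorms $\|\cdot\|_r$ define the topology of $\mathscr H(H)$.

**Theorem 4.2 (Restriction).** *Let $\eta\colon G\to H$ be spanning and $\Phi\in\mathscr H(H)$. Then $\phi=\Phi\circ\eta$ is entire, and*

$$\|\Phi\|_r\le q_r(\phi)\le2\,\|\Phi\|_{2ner}\qquad\text{for all }r>0.\tag{4.1}$$

*In particular, $\eta^*\colon\mathscr H(H)\to\mathscr E_0(G)$ is injective and a homeomorphism onto its image.*

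*Proof.* The function $\phi$ is real analytic. For $|\alpha|=k\ge1$, we have

$$L_\alpha\phi(1)=\frac{\partial^k}{\partial\lambda_1\cdots\partial\lambda_k}\Big|_{\lambda=0}\Phi\big(\exp(\lambda_1\theta\xi_{\alpha_1})\cdots\exp(\lambda_k\theta\xi_{\alpha_k})\big).$$

The argument of $\Phi$ lies in $K_r$ when all $|\lambda_i|\le r/k$. Cauchy's estimate therefore gives $|L_\alpha\phi(1)|\le(k/r)^k\|\Phi\|_r$. There are $n^k$ such words and $k^k\le e^kk!$, so

$$c_k(\phi)\le(ne/r)^k\,\|\Phi\|_r .\tag{4.2}$$

This also holds for $k=0$. Using (4.2) with $2ner$ in place of $r$ proves the second inequality in (4.1), and hence that $\phi$ is entire.

For the first inequality, note that

$$\Phi(\exp\theta z_1\cdots\exp\theta z_m)=\big(T(z_1)\cdots T(z_m)J\phi\big)_\emptyset .$$

Indeed, both sides are holomorphic on $\mathbb C^{nm}$, and they agree at real points by Lemma 2.1. Since $|a_\emptyset|=q_0(a)$, applying (2.1) $m$ times bounds the modulus of the right-hand side by $q_{|z_1|+\dots+|z_m|}(\phi)$. ∎

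*Proof of Theorem 1.3.* By Theorems 4.1 and 4.2, the pullback $\eta^*\colon\mathscr H(G_{\mathbb C})\to\mathscr E_0(G)$ is a linear homeomorphism. It respects pointwise products. Hence $\mathscr E_0(G)$ is a Fréchet algebra, and *i.)* holds. In particular, $\mathscr E_0(H)$ is a Fréchet algebra for every connected complex $H$, and Theorem 4.2 applied to $\mathrm{id}_H$ gives *iii.)*.

For holomorphic $\Phi$, the derivative $L(\zeta)\Phi$ is holomorphic and depends complex linearly on $\zeta$. So the chain rule gives $\eta^*L(\theta z)\Phi=L(z)\eta^*\Phi$ for all $z\in\mathbb C^n$, and (1.1) follows by iteration. By (1.1), formula (1.2) is the Taylor expansion at $0$ of the holomorphic function $\lambda\mapsto\Phi(\eta(g)\exp\lambda\theta z)$ on $\mathbb C$, evaluated at $\lambda=1$.

Finally, fix a real basis of the Lie algebra of $G_{\mathbb C}$. Its members are complex linear combinations of the $\theta\xi_j$, and vice versa. Expanding (1.1) multilinearly at $g=1$ gives a constant $C\ge1$ with

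$$C^{-k}c_k(\phi)\le c_k(\Phi)\le C^kc_k(\phi)\qquad\text{for all }k.$$

This proves the assertion about $\mathscr E_R$. ∎

**Remark 4.3 (The Lie–Taylor formula).** In the Extension Theorem of [6], the left-hand side of (1.2) for $z=x+iy$ is printed with $\exp(x)\exp(iy)$ in place of $\exp(x+iy)$. The two agree when $[x,y]=0$, but in general (1.2) is the correct form. For example, take the matrix entry $\phi(g)=g_{13}$ on the Heisenberg group, with $x=E_{12}$ and $y=E_{23}$. The series equals $i/2$, whereas the corresponding entry of $\exp(x)\exp(iy)$ is $i$.

We close with a by-product. Both [6, end of Sec. 3.5] and [7, Sec. 1] ask for a description of $\mathscr E_R(G)$ by a growth condition on $G_{\mathbb C}$, and the estimates above supply one. Fix a norm on the Lie algebra of $G_{\mathbb C}$. Let $\ell(h)$ be the infimum of $\sum_i\|\zeta_i\|$ over all factorizations $h=\exp\zeta_1\cdots\exp\zeta_m$.

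**Corollary 4.4 (Growth of $R$-entire functions).** *Let $R>0$ and $\Phi\in\mathscr H(G_{\mathbb C})$. Then $\phi=\eta^*\Phi$ lies in $\mathscr E_R(G)$ if and only if*

$$\sup_{h\in G_{\mathbb C}}|\Phi(h)|\,e^{-\varepsilon\,\ell(h)^{1/R}}<\infty\qquad\text{for all }\varepsilon>0 .$$

*Proof.* The condition does not depend on the norm, so we may take $\|\zeta\|=\min\{|z|:\theta z=\zeta\}$. Then $\{\ell<r\}\subseteq K_r\subseteq\{\ell\le r\}$. The condition therefore says that for each $\varepsilon>0$ there is a $C_\varepsilon$ with $\|\Phi\|_r\le C_\varepsilon\exp(\varepsilon r^{1/R})$ for all $r>0$.

If this holds, then (4.2) with $r=(k/\varepsilon)^R$ gives $k!^Rc_k(\phi)\le C_\varepsilon(ne^2\varepsilon^R)^k$ for $k\ge1$. As $\varepsilon$ is arbitrary, $\phi\in\mathscr E_R(G)$.

Conversely, let $\phi\in\mathscr E_R(G)$ and $\delta>0$, so that $c_k(\phi)\le C\delta^k/k!^R$ for some $C$. With $t=(2\delta r)^{1/R}$, estimate (4.1) yields

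$$\|\Phi\|_r\le q_r(\phi)\le C\sum_{k=0}^\infty2^{-k}\Big(\frac{t^k}{k!}\Big)^R\le2C\exp\big(R(2\delta)^{1/R}\,r^{1/R}\big).$$

As $\delta$ is arbitrary, the growth condition follows. ∎
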